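\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\pv}{\operatorname{p.v.}}
\newcommand{\ev}{\mathrm{ev}}

\begin{document}

\title[Fourier interpolation at perturbed square roots]{Fourier interpolation at perturbed square roots and Muckenhoupt's $(A_2)$ condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Kadets 1/4 theorem for the Fourier interpolation formula of Radchenko and Viazovska. An even function that decays, together with its Fourier transform, at a suitable exponential rate is stably recovered from the values $f(\sqrt{n+\eps_n})$ and $\hat f(\sqrt{n+\delta_n})$ whenever $\sup|\eps_n|$ and $\sup|\delta_n|$ are less than $1/4$. Only finitely many nodes are redundant, and the constant $1/4$ is sharp. More generally, for bounded perturbations that are small in the mean, this property is equivalent to separation and a local $(A_2)$ condition. Uniqueness survives every bounded perturbation. The proof passes, through a boundary value problem on a cylinder, to a weighted inequality for the discrete Hilbert transform.
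\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the recovery of a function from samples of itself and of its Fourier transform $\hat f(\xi)=\int f(x)e^{-2\pi ix\xi}dx$. We work in the Hilbert spaces $E_b$, $b>0$, defined by
\[
\|f\|_b^2=\int_\R\big(|f(x)|^2+|\hat f(x)|^2\big)e^{4\pi b|x|}dx<\infty .
\]
Their elements are Schwartz functions, holomorphic for $|\im z|<b$. Let $E_b^{\ev}$ be the subspace of even functions. The nodes are two strictly increasing sequences $\Lambda=\{\lambda_n\}_{n\ge0}$ and $M=\{\mu_n\}_{n\ge0}$ of nonnegative numbers,
\[
\lambda_n=\sqrt{n+\eps_n},\qquad \mu_n=\sqrt{n+\delta_n},\qquad |\eps_n|,|\delta_n|\le K. \tag{1}
\]
The map $T:f\mapsto(\{f(\lambda_n)\},\{\hat f(\mu_n)\})$ takes $E_b^{\ev}$ into the space of pairs of sequences with
\[
\sum_{n\ge0}\rho_n\big(|a_n|^2+|a_n'|^2\big)<\infty,\qquad \rho_n=(n+1)^{-1/2}e^{4\pi b\sqrt n}. \tag{2}
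\]
We call $(\Lambda,M)$ a \emph{complete interpolating pair with excess $e$} if $T$ is an isomorphism onto a closed subspace of finite codimension $e$. After $e$ suitable nodes are deleted, all data satisfying (2) are then taken by exactly one function. This gives an interpolation formula that converges unconditionally in $E_b$.

The model case is $\eps_n=\delta_n=0$, where Radchenko and Viazovska \cite{14} found an interpolation formula for even Schwartz functions. Ramos and Sousa \cite{15} asked how far these nodes may be moved. They obtained formulas for perturbations of size $c(1+n)^{-5/4}$, and raised the problem of whether a uniform bound is enough, as it is for bandlimited functions by the theorem of Kadets \cite{8}. The method of Kulikov, Nazarov, and Sodin \cite{10} allows irregular nodes, but only at densities higher than that of (1). The choice of space matters here. Uniqueness on the nodes $\sqrt n$ fails in $L^1\cap L^2$ \cite{3}, and the basis functions of \cite{14} do not give a Riesz basis in the Sobolev space of \cite{10}; see \cite{2}. At the other extreme, functions of Gaussian decay are entire, and for them related problems are governed by densities \cite{11}.

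We solve the perturbation problem for exponentially decaying functions. Theorem 1 describes the complete interpolating pairs among all perturbations (1) that are small in the mean. The rate $b$ has to be large, depending on the size of the perturbation, and we make no claim about the full Schwartz class.

The main idea comes from Lyubarskii and Seip \cite{12}. They reduced complete interpolation in Paley--Wiener spaces to the boundedness of a discrete Hilbert transform, with a weight given by the generating function of the nodes; the link with Muckenhoupt's condition goes back to Pavlov \cite{13}. In our problem there are two sets of nodes, coupled by the Fourier transform. We glue $f$ and $\hat f$ into one piecewise holomorphic function on a cylinder and divide it by a generating function of both sets. Cauchy's formula then expresses the quotient as a discrete Hilbert transform of the samples, plus a term that is small when $b$ is large.

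Two applications are given at the end. The first is a Kadets theorem with the sharp constant $1/4$. The second is a uniqueness theorem for arbitrary bounded perturbations, with no assumption of evenness, separation, or smallness.

\section{Preliminaries and statement of the main theorem}

We write $\|\cdot\|$ for the norm of $L^2(\R)$, and $A\asymp B$ when $cA\le B\le CA$ with positive constants $c,C$. A closed subspace of codimension $e$ in the space (2) is defined by $e$ independent linear equations, which can be solved for $e$ of the coordinates. This justifies the remark above on deleting nodes.

For $f\in E_b$ put $f_0=f$ and define $f_j$, $j\in\Z$, by $\hat f_{j+1}=f_j$. Thus $f_{j+2}(z)=f_j(-z)$. Set
\[
f_j^\pm(z)=\pm e^{2\pi bz\pm i\pi z^2}f_j(z),\qquad \zeta=-e^{i\pi(b^2+1/4)} .
\]
The next lemma is a form of the classical relation between the Fourier transform and the free Schr\"odinger evolution, familiar from work on Hardy's uncertainty principle \cite{4}.

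\begin{lemma}
For almost every $v\in\R$,
\[
\widehat{f_j^+}(v)=\zeta e^{-i\pi v^2}e^{2\pi bv}\,\widehat{f_{j+1}^-}(v). \tag{3}
\]
Consequently, $f_j^\pm$ belongs to the Hardy space $H^2$ of the strip $0<\pm\im z<b$, with norm at most $C\|f\|_b$.
\end{lemma}

\begin{proof}
The Fourier transform of $e^{i\pi x^2}$ is $e^{i\pi/4}e^{-i\pi x^2}$. Hence, for real $w$,
\[
\int f_j(x)e^{i\pi x^2-2\pi ixw}dx=e^{i\pi/4-i\pi w^2}\int f_{j+1}(x)e^{-i\pi x^2-2\pi ixw}dx .
\]
Both sides are holomorphic for $|\im w|<b$, and letting $w\to v+ib$ gives (3). So $e^{\mp2\pi bv}\widehat{f_j^\pm}(v)$ is in $L^2$, and the Paley--Wiener theorem for a strip applies.
\end{proof}

We also need an inequality of Plancherel--P\'olya type. It shows, in particular, that $T$ is bounded.

\begin{lemma}
For $f\in E_b^{\ev}$ put $g(u)=f(\sqrt u)$ and
\[
g^*(u)=\sup_{|h|\le b\sqrt u}e^{-\pi|h|}|g(u+ih)| .
\]
For all $r,\eta>0$ there is a constant $C$, independent of $f$, such that
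\begin{multline*}
\int_0^\infty g^*(u)^2e^{4\pi b\sqrt u}\frac{du}{\sqrt u}+\sum_{n\ge0}\rho_n\sup_{u\ge0,\ |u-n|\le r}\big(|g(u)|^2+|g'(u)|^2\big)\\
\le C\int|f(x)|^2e^{4\pi b|x|}dx+\eta\|f\|_b^2 .
\end{multline*}
\end{lemma}

\begin{proof}
If $0\le h\le b\sqrt u$, then $z=\sqrt{u+ih}$ satisfies $0\le\re z-\sqrt u\le\im z\le b/2$. Moreover,
\[
e^{2\pi b\sqrt u-\pi h}|g(u+ih)|\le|f_0^+(z)| .
\]
Split $f_0^+$ into the parts with spectrum in $v>-v_0$ and in $v<-v_0$, and apply the nontangential maximal theorem \cite{6} in the half-planes $\im z>0$ and $\im z<3b/4$, respectively. The maximal function of $f_0^+$ over the above truncated cones then has norm at most
\[
Ce^{\pi bv_0}\|f_0^+\|+Ce^{-\pi bv_0/2}\|f\|_b .
\]
Negative $h$ are treated by means of $f_0^-$. Taking $v_0$ large, we get the bound for the integral.

The bound for the terms of the sum with large $n$ follows by subharmonicity and Cauchy's estimate. The finitely many other terms are controlled by $\int|\hat f(\xi)|(1+\xi^2)d\xi$, which is at most $C\|f\|$ plus an arbitrarily small multiple of $\|f\|_b$.
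\end{proof}

Put $t_n=\lambda_n^2$ for $n\ge0$ and $t_n=n$ for $n<0$. The \emph{generating function} of $\Lambda$ is
\[
S(z)=\lim_{R\to\infty}\prod_{|t_n|<R}\Big(1-\frac z{t_n}\Big),
\]
where the factor with $t_n=0$, if there is one, is replaced by $z$. Define $\varphi(s)=s-n-\frac12$ for $t_n\le s<t_{n+1}$. Then $|\varphi|\le K+1$, and integration by parts gives
\[
\log|S(u+ih)|=\pi|h|+\pv\int_\R\varphi(s)\Big(\frac{s-u}{(s-u)^2+h^2}-\frac s{1+s^2}\Big)ds+\mathrm{const}. \tag{4}
\]

Write $P(u,h)=e^{-\pi h}|S(u+ih)|$ for $h\ge1$. By (4), the gradient of $\log P$ is $O(1/h)$. Hence
\[
\frac{P(u,h)}{P(u',h')}\le\Big(2+\frac{|u-u'|+|h-h'|}{\min(h,h')}\Big)^{C_1},\qquad C_1=C_1(K). \tag{5}
\]
For each fixed $A\ge1$ we also have
\[
\frac1h\int_{|u-N|\le Ah}\ \sup_{1\le y\le h}\Big|\log\frac{P(u,y)}{P(N,h)}\Big|\,du\le C. \tag{6}
\]
Indeed, the part of $\varphi$ outside $|s-N|\le2Ah$ contributes $O(1)$ to the integrand. The remaining part has $L^2$ norm $O(\sqrt h)$, and the maximal conjugate Poisson integral is bounded on $L^2$.

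Suppose that $\{t_n\}$ is \emph{separated}, that is, $\inf(t_{n+1}-t_n)>0$. Comparison of the products term by term gives
\[
|S(u+iy)|\asymp\dist(u+iy,\{t_n\})P(u,1)\quad(|y|\le1),\qquad |S'(t_n)|\asymp P(n,1). \tag{7}
\]
Comparing (4) with the same formula for $\sin\pi z$, we obtain
\[
\log P(u,1)=\sum_{n\ge0}\eps_n\Big(\frac{n-u}{(n-u)^2+1}-\frac n{n^2+1}\Big)+O(1). \tag{8}
\]

As in \cite{12}, the weight of the problem is $w_n=|S'(t_n)|^2$. We say that $\Lambda$ satisfies the \emph{local $(A_2)$ condition} if
\[
\sup_{N\ge1}\ \sup_{1\le h\le\sqrt N}\Big(\frac1h\sum_{n=N+1}^{N+h}w_n\Big)\Big(\frac1h\sum_{n=N+1}^{N+h}w_n^{-1}\Big)<\infty . \tag{9}
\]
In the separated case, (6) and (7) show that the geometric mean of $w_n$ over such a block is comparable to $P(N,h)^2$. By Jensen's inequality, (9) is therefore equivalent to the two estimates
\[
\frac1h\sum_{n=N+1}^{N+h}w_n^{\pm1}\le CP(N,h)^{\pm2}. \tag{10}
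\]
By (5), the restriction $h\le\sqrt N$ can be replaced by $h\le A\sqrt N$ for any $A>0$. The same definitions apply to $M$.

Finally, we call the perturbation (1) \emph{small in the mean} if there are $\sigma\in[0,1/2)$ and $L\ge0$ such that
\[
\Big|\sum_{N<n\le N'}\frac{\eps_n+\delta_n}{2\sqrt n}\Big|\le\sigma\big(\sqrt{N'}-\sqrt N\big)+L,\qquad 0\le N<N'. \tag{11}
\]
Our main result is the following.

\begin{theorem}
Let $\Lambda$ and $M$ satisfy \textup{(1)} and \textup{(11)}. There is a number $k_0$, depending only on $K,\sigma,L$, with the following property. If $k\ge k_0$ is an integer and $b^2=k+1/4$, then $(\Lambda,M)$ is a complete interpolating pair with finite excess for $E_b^{\ev}$ if and only if
\begin{enumerate}
\item[(i)] the sequences $\{\lambda_n^2\}$ and $\{\mu_n^2\}$ are separated, and
\item[(ii)] both $\Lambda$ and $M$ satisfy the local $(A_2)$ condition.
\end{enumerate}
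In that case the excess equals $k+1$.
\end{theorem}

We shall see in Section 5 that $\sigma=1/2$ cannot be allowed in (11).

\section{Proof of Theorem 1: Necessity}

In this section $b>0$ is arbitrary, and (11) is not used. By symmetry, it is enough to consider $\Lambda$.

Since the excess is finite, there is an $N_0$ such that any finitely supported sequence $\{a_n\}_{n>N_0}$ is interpolated at the points $\lambda_n$, $n>N_0$, by some $f\in E_b^{\ev}$ with $\|f\|_b^2\le C\sum\rho_n|a_n|^2$. Take $a_n=1$ for one index $n$, and let the other values be zero. Lemma 2 gives $|g'|\le C$ on $[t_n,t_{n+1}]$. Thus $t_{n+1}-t_n\ge c$, which proves (i).

It remains to prove (10). By (5) and (7), we may assume that $N$ is large and that $4K+4\le h\le c\sqrt N$ with a small $c$. Put $P=P(N,h)$ and $I=\{N+1,\dots,N+h\}$. Note that $\rho_n\asymp\rho_N$ when $n-N=O(\sqrt N)$.

We begin with the estimate for $s=\sum_{n\in I}w_n^{-1}$. Interpolate the values $a_n=1/S'(t_n)$ for $n\in I$, and $a_n=0$ for the other $n>N_0$. By Lemma 2,
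\[
\int_{|u-N|\le3h}g^*(u)^2du\le Cs .
\]
This and (6) allow us to choose $u_1\in[N-2h,N-h]$ and $u_2\in[N+2h,N+3h]$, at distance at least $c$ from $\{t_n\}$, so that for $\nu=1,2$
\[
g^*(u_\nu)^2\le Cs/h,\qquad P(u_\nu,y)\ge cP\quad(1\le y\le h).
\]
By (5) and (7), $|S(z)|\ge cPe^{\pi|\im z|}$ on the boundary of the rectangle $[u_1,u_2]\times[-h,h]$. Integrating over this boundary, we find
\[
s=\frac1{2\pi i}\oint\frac{g(z)}{S(z)}\,dz\le\frac{C\sqrt{hs}}P .
\]
Hence $s\le ChP^{-2}$, as required.

For the other estimate we construct a test function. Fix an integer $q\ge C_1+1$. By (6) and (7), each of the blocks $I+2rh$, $1\le r\le q$, has a subset $I_r$ with at least $h/2$ elements on which $w_n\le CP^2$. Put $X=\sqrt N$ and
\[
\Pi(z)=\prod_{r=1}^q\Big(\frac h{\#I_r}\sum_{n\in I_r}\frac1{z-t_n}\Big),\qquad
f(z)=S(z^2)\Pi(z^2)\big(e^{-(z-X)^2}+e^{-(z+X)^2}\big).
\]
Then $f$ is entire and belongs to $E_b^{\ev}$. The poles of $\Pi$ are simple and have bounded residues, and $|\Pi|\asymp1$ on $[N,N+h+1]$. Therefore
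\[
\sum_n\rho_n|f(\lambda_n)|^2\le C\rho_NhP^2,\qquad \|f\|_b^2\ge c\rho_N\sum_{n\in I}w_n . \tag{12}
\]

For $x\ge0$ and $n\in I_r$ we have $|(x\pm ib)^2-t_n|\ge cX$, so that $|\Pi((x\pm ib)^2)|\le C(h/X)^q$. By (5) and (7),
\[
|S((x\pm ib)^2)|\le Ce^{2\pi bx}(1+|x-X|)^{C}(X/h)^{C_1}P .
\]
Plancherel's theorem now yields
\[
\int|\hat f(\xi)|^2e^{4\pi b|\xi|}d\xi\le\sum_\pm\|f(\cdot\pm ib)\|^2\le Ce^{4\pi bX}(h/X)^2P^2\le C\rho_NhP^2 .
\]
We apply Lemma 2 to $\hat f$ and use the first part of (12). This gives
\[
\|Tf\|^2\le C_\eta\,\rho_NhP^2+\eta\|f\|_b^2 .
\]
Since $T$ is bounded below, a small $\eta$ gives $\|f\|_b^2\le C\rho_NhP^2$. By the second part of (12), $\sum_{n\in I}w_n\le ChP^2$. This proves (10), and hence (ii). \qed

\section{Proof of Theorem 1: Sufficiency}

We first show that $T$ is bounded below, and then compute the codimension of its range. The first step is arranged so that it also covers the uniqueness theorem of Section 5. Until the end of the proof of Lemma 3, all constants depend only on $K,\sigma,L$, and not on $b$, unless indicated.

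Let $m\in\{2,4\}$ be a period of the sequence $\{f_j\}$. Suppose that $b$ is large and $\zeta^m=-1$. For $m=2$ this means $b^2\in\frac14+\Z$, and for $m=4$ it means $b^2\in\frac12\Z$. Define a function $U$ off the lines $\im z\in\frac b2\Z$ by
\[
U(z+ijb)=\zeta^jf_j^\pm(z),\qquad 0<\pm\im z<b/2,\quad j\in\Z .
\]
Then $U(z+imb)=-U(z)$. Denote boundary values from above and below by the subscripts $+$ and $-$. Let $W$ be the Fourier multiplier $e^{-i\pi v^2}$, acting on horizontal lines. By the definition of $f_j^\pm$ and by (3),
\[
U_+=-e^{2\pi ix^2}U_-\ \text{ on }\ \im z\in b\Z,\qquad U_-=WU_+\ \text{ on }\ \im z\in\tfrac b2+b\Z, \tag{13}
\]
where $x=\re z$. Thus $W$ is all that remains of the Fourier transform, and it will turn out to act almost as the identity.

Let $\Lambda_j=\Lambda_{j+m}$ be sequences in $[0,\infty)$, and put
\[
\phi_j(x)=x^2+\tfrac12-\#(\Lambda_j\cap[0,x]),\qquad x\ge0 .
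\]
We assume that $|\phi_j|\le K$; for the sequences (1) this holds after $K$ is increased by $1$. Choose $x_0\in[1,2]$ at distance at least $c$ from all the $\Lambda_j$, and let $Z$ be the set of their points beyond $x_0$. Let $\psi_j$ be equal to $\phi_j$ on $[x_0,\infty)$, to $0$ on $(-\infty,0]$, and linear on $[0,x_0]$.

With $\tau=\pi/(mb)$, we define a generating function of all the nodes, and its exponent of decay, by
\[
G(z)=\exp\sum_{j=0}^{m-1}\int_0^\infty\psi_j(t)\,\tau\big(\coth\tau(t+ijb-z)-1\big)dt,\qquad
\Psi(x)=2\tau\sum_{j=0}^{m-1}\int_0^x\psi_j(t)\,dt .
\]
This is the classical canonical function of a Riemann boundary value problem \cite{5}, written for a cylinder. It has period $imb$, and it is holomorphic and zero-free off the lines $\im z\in b\Z$. By the Plemelj formulas, $G_+=e^{2\pi i\psi_j}G_-$ on $\im z=jb$. If $\lambda>x_0$ is a point of $\Lambda_j$ of multiplicity $r$, then $\psi_j$ jumps by $-r$ at $\lambda$. Hence $G_+$ and $G_-$ continue analytically to $\lambda+ijb$ and have zeros of order $r$ there.

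For $z=x+iy$ we have
\[
\log|G(z)|+\Psi(x)=\sum_{j=0}^{m-1}\pv\int_\R\psi_j(x+s)\,\tau\big(\re\coth\tau(s+ijb-iy)-\operatorname{sgn}s\big)ds. \tag{14}
\]
The kernel in (14) is odd in $s$. It is $O(\tau e^{-2\tau|s|})$ for $|s|\ge b$, and $O\big((|s|+\dist(y,b\Z))^{-1}\big)$ for $|s|\le b$. Between the points of $Z$ we have $|\psi_j'(x)|\le C(1+|x|)$. It follows that
\[
\big|\log|G(z)|+\Psi(x)\big|\le C\log\frac{2b}{d(z)}, \tag{15}
\]
where
\[
d(z)=\max\big\{\dist(y,b\Z),\ \min\big(\dist(x,Z),(1+|x|)^{-1}\big)\big\}.
\]
In particular, $|G|\asymp e^{-\Psi}$ on all the lines $\im z\in\frac b4\Z\setminus b\Z$.

Now put $H=U/G$. Since $e^{2\pi i\phi_j(x)}=-e^{2\pi ix^2}$, the first relation in (13) shows that $H$ is meromorphic across the half-lines $\{x+ijb:x>x_0\}$. Its only possible poles are the points $p=\lambda+ijb$ with $\lambda\in\Lambda_j$, $\lambda>x_0$.

We consider two cases, each with its own weight $e^{\omega(x)}$.
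\begin{enumerate}
\item[(I)] $m=2$, $f\in E_b^{\ev}$, the sequences $\Lambda_0=\Lambda$ and $\Lambda_1=M$ satisfy (1) and (11), and $\omega=0$.
\item[(II)] $m=4$, $f\in E_{b+1}$, each $f_j$ vanishes on $\Lambda_j$, and $\omega=\Psi$. Here $H$ has no poles, and we take $\sigma=L=0$.
\end{enumerate}
In both cases $|\omega'|\le2\pi K/b$, and $e^\omega\le1+e^{2\pi x}$ for $b\ge K$. By Lemma 1, used also for $b+1$ in case (II), the norms $\|e^\omega U(\cdot+iy)\|$ are bounded in $y$.

In case (I), we compare the counting functions with that of $\{\sqrt n\}$. Since $\lambda_n-\sqrt n=\eps_n/(2\sqrt n)+O(n^{-3/2})$, and likewise for $\mu_n$, we get
\[
\int_0^x(\psi_0+\psi_1)\,dt=\sum_{1\le n\le x^2}\frac{\eps_n+\delta_n}{2\sqrt n}+O(1),\qquad x\ge0 .
\]
So in both cases the function $V=\omega-\Psi$ satisfies $|V(x)-V(x')|\le2\sigma\tau|x-x'|+C$.

The Cauchy kernel suited to $H$ is $\kappa(z)=\tau/\sinh\tau z$, for which $\kappa(z+imb)=-\kappa(z)$. If $z-t$ is at distance at least $b/4$ from $imb\Z$, then
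\[
e^{V(\re z)-V(\re t)}|\kappa(z-t)|\le C\tau e^{-(1-2\sigma)\tau|\re(z-t)|}. \tag{16}
\]
This is where the condition $\sigma<1/2$ enters.

Let $\Delta=H_+-H_-$ on the lines $\im z\in\frac b2\Z$, and let $r_p$ be the residue of $H$ at $p$. Put
\[
\Sigma(z)=\sum_{0\le\im p<mb}r_p\,\kappa(z-p),\qquad Q_0=\max_{y\in\frac b4+\frac b2\Z}\|e^V\Sigma(\cdot+iy)\| .
\]

\begin{lemma}
Suppose that we are in case \textup{(I)} or \textup{(II)}, and that the series $\Sigma$ converges absolutely. There is a $b_0=b_0(K,\sigma,L)$ such that, for $b\ge b_0$,
\[
H(z)=\Sigma(z)+\frac1{2\pi i}\sum_{j=0}^{2m-1}\int_{\im t=jb/2}\Delta(t)\,\kappa(t-z)\,dt \tag{17}
\]
and
\[
\|f\|+\max_j\|e^V\Delta(\cdot+ijb/2)\|\le CQ_0. \tag{18}
\]
\end{lemma}

\begin{proof}
Let $Q$ be the maximum of $\|e^\omega U(\cdot+iy)\|$ over $y\in\frac b4+\frac b2\Z$. It is finite. We shall show that all the jumps of $H$ are small compared with $Q$.

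Consider first a line $\im z=y_0\in\frac b2+b\Z$. Let $U_1$ and $U_2$ be the restrictions of $U$ to the lines $\im z=y_0+b/4$ and $\im z=y_0-b/4$. By (13),
\[
\widehat{U_+}(v)=e^{\pi bv/2}\,\widehat{U_1}(v)=e^{i\pi v^2-\pi bv/2}\,\widehat{U_2}(v).
\]
The entire function $\chi(s)=\int_s^{+\infty}e^{-\pi t^2}dt$ satisfies $\chi(s)+\chi(-s)=1$. Hence $U_+-U_-=k_1*U_1+k_2*U_2$, where
\[
\hat k_1(v)=(1-e^{-i\pi v^2})\chi(bv)e^{\pi bv/2},\qquad \hat k_2(v)=(e^{i\pi v^2}-1)\chi(-bv)e^{-\pi bv/2}.
\]
Put $s=bv$. In the strip $|\im s|\le K+1$ we have
\[
|\chi(\pm s)e^{\pm\pi s/2}|\le Ce^{-\pi|\re s|/2},\qquad |1-e^{\pm i\pi v^2}|\le\pi b^{-2}|s|^2e^{2\pi(K+1)|\re s|/b^2}.
\]
If $b^2\ge8(K+1)$, a shift of the line of integration therefore gives
\[
|k_1(x)|+|k_2(x)|\le Cb^{-3}e^{-2\pi(K+1)|x|/b}.
\]
Since $|\omega'|\le2\pi K/b$, Young's inequality and (15) yield
\[
\|e^V\Delta(\cdot+iy_0)\|\le C\|e^\omega(U_+-U_-)\|\le Cb^{-2}Q. \tag{19}
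\]

On a line $\im z=jb$ the jump is supported by $x\le x_0$. There (15) gives
\[
e^V|\Delta|\le C\big(b(1+|x|)\big)^Ce^{2\pi bx}|f_j(x)|,
\]
so that
\[
\|e^V\Delta(\cdot+ijb)\|\le e^{Cb}\|f\|. \tag{20}
\]
To estimate $\|f\|$, observe that for $x\ge0$ and large $b$,
\[
e^{\omega(x)}|U(x+ijb\pm ib/4)|=e^{\omega(x)+3\pi bx/2}|f_j(x\pm ib/4)|\ge|f_j(x\pm ib/4)| .
\]
Since $f_j(-z)=f_{j+2}(z)$, it follows that $\|f_j(\cdot\pm ib/4)\|\le\sqrt2\,Q$. By Plancherel's theorem, $\|f\|_{b/4}\le CQ$. The Amrein--Berthier inequality \cite{1} states that for each $R>0$ there is a $C_R$ with
\[
\|f\|^2\le C_R\int_{|x|>R}\big(|f|^2+|\hat f|^2\big)dx,\qquad f\in L^2(\R).
\]
We conclude that
\[
\|f\|\le C_R'\,e^{-\pi bR/2}Q. \tag{21}
\]
Fix $R$ so large that $\pi R/2$ exceeds the constant in (20) by $1$. Then (19)--(21) show that
\[
\max_j\|e^V\Delta(\cdot+ijb/2)\|\le Cb^{-2}Q. \tag{22}
\]

To prove (17), apply the residue theorem to the periodic function $t\mapsto H(t)\kappa(t-z)$ in one period of the strip $X'<\re t<X$, cut along the lines of discontinuity. The set $Z$ has $O(l)$ points in $[l,l+1]$, and $e^\omega U$ is square integrable over a period strip. So we can let $X\to+\infty$ in such a way that $\dist(X,Z)\ge c/X$ and $\int_0^{mb}e^{2\omega(X)}|U(X+iy)|^2dy$ stays bounded. By (15) and (16), the integral over the right side is then $O(X^Ce^{-(1-2\sigma)\tau X})$ for fixed $f$, $b$, and $z$. The left side is treated in the same way, and (17) follows.

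Finally, we use (17) on the lines $\im z\in\frac b4+\frac b2\Z$, where $e^\omega|U|\asymp e^V|H|$. By (16), (22), and Young's inequality,
\[
Q\le CQ_0+Cb^{-2}Q .
\]
Thus $Q\le CQ_0$ when $b$ is large, and (18) follows from (21) and (22).
\end{proof}

We return to Theorem 1. We are in case (I), with $b\ge b_0$ fixed, and (i) and (ii) hold. From now on constants may depend on $b$, $\Lambda$, and $M$. The symbols $S$, $P$, $t_n$, $w_n$ refer to the sequence $\Lambda_j$ under consideration.

For $x\ge4$,
\[
e^{\Psi(x)}|G(x+ijb)|\asymp\frac{|S(x^2)|}{P(x^2,x)}. \tag{23}
\]
In fact, the logarithm of either side equals
\[
\pv\int_{|t-x|<1}\frac{\phi_j(t)}{t-x}\,dt+O(1).
\]
For the left side this follows from (14). For the right side it follows from (4) and the substitution $s=t^2$, because $\varphi(t^2)=\phi_j(t)$.

Define $D_l\ge0$ by
\[
D_l^2=\sum_{j=0,1}\ \sum_{\lambda\in\Lambda_j\cap[l,l+1)}\frac{e^{4\pi b\lambda}}{l+1}|f_j(\lambda)|^2,
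\]
so that $\sum_lD_l^2\asymp\|Tf\|^2$. For $p=\lambda+ijb$ with $\lambda\in[l,l+1)$ and $l\ge4$, relation (23) gives
\[
|r_p|\asymp e^{\Psi(l)}\,e^{2\pi b\lambda}|f_j(\lambda)|\,\frac{P(l^2,l)}{l\,|S'(\lambda^2)|}. \tag{24}
\]
The nodes in $[l,l+1)$ form a block of length $O(l)$ near the index $l^2$. By the Cauchy--Schwarz inequality and (10),
\[
\sum_{l\le\re p<l+1}|r_p|\le Ce^{\Psi(l)}D_l, \tag{25}
\]
where $p$ runs over one period. This is trivially true for $l<4$ as well. By (16) and (25), the series $\Sigma$ converges absolutely and $Q_0\le C\|Tf\|$. Hence the left side of (18) is at most $C\|Tf\|$.

Now let $l\ge6$, $x\in[l,l+1)$, and $z=x+ijb$. In (17) we single out the poles $p=\sqrt{t_n}+ijb$ with $\sqrt{t_n}\in[l-1,l+2)$, and denote this set of indices $n$ by $I$. For these poles,
\[
\kappa(z-p)=\frac{2\sqrt{t_n}}{x^2-t_n}+O(1).
\]
By (16), (18), and (25), these $O(1)$ terms and all the other terms of (17) together are at most $e^{\Psi(l)}Y_l$ in modulus, where $\sum_lY_l^2\le C\|Tf\|^2$. We multiply by $G$ and use (23) and (24). The result is
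\[
e^{2\pi bx}|f_j(x)|\le C\Big|\sum_{n\in I}\frac{a_nS(x^2)}{S'(t_n)(x^2-t_n)}\Big|+CY_l\frac{|S(x^2)|}{P(l^2,l)}, \tag{26}
\]
with numbers $a_n$ independent of $x$ and satisfying $|a_n|\asymp e^{2\pi b\sqrt{t_n}}|f_j(\sqrt{t_n})|$. By (7) and (10), the square of the last term in (26) has integral at most $CY_l^2$ over $[l,l+1)$.

The first term is a discrete Hilbert transform. Put $c_n=a_n/S'(t_n)$ and $u=x^2$. If $\nu$ is an integer with $|u-\nu|\le1/2$, then (7) gives
\[
\Big|\sum_{n\in I}\frac{c_nS(u)}{u-t_n}\Big|\le Cw_\nu^{1/2}\Big(\Big|\sum_{n\in I,\,n\ne\nu}\frac{c_n}{\nu-n}\Big|+\sum_{n\in I}\frac{|c_n|}{1+(\nu-n)^2}\Big).
\]
The last sum is dominated by the discrete maximal function of $\{c_n\}$. All the indices involved lie in one block of length $O(l)$ near $l^2$. By (ii), the restriction of $\{w_n\}$ to this block extends, by repeated reflection, to a discrete $(A_2)$ weight on $\Z$ with constant independent of $l$. For such a weight, the discrete Hilbert transform and the maximal operator are bounded on $\ell^2_w$ \cite{7}. Since $dx\asymp du/l$, the square of the first term in (26) has integral at most
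\[
\frac Cl\sum_{n\in I}|c_n|^2w_n=\frac Cl\sum_{n\in I}|a_n|^2\le C(D_{l-1}^2+D_l^2+D_{l+1}^2).
\]
We sum over $l\ge6$ and $j=0,1$, and use (18) on the interval $[0,6]$. This proves that
\[
\|f\|_b\le C\|Tf\|,\qquad f\in E_b^{\ev}. \tag{27}
\]

To find the excess, we use the deformation of the nodes that appears in \cite[Section 5]{12}. For $0\le\alpha\le1$, let $T_\alpha$ correspond to the perturbations $\alpha\eps_n$ and $\alpha\delta_n$. Conditions (1), (11), and (i) persist, with the same $K,\sigma,L$. By (7) and (8), the new weights are comparable to $w_n^\alpha$, so (ii) persists by H\"older's inequality. Thus every $T_\alpha$ is bounded below. By Lemma 2, $T_\alpha$ depends continuously on $\alpha$ in the operator norm. The stability of the index of semi-Fredholm operators \cite[Chapter IV, \S5]{9} now shows that the ranges of $T=T_1$ and $T_0$ have the same codimension.

For $T_0$ we rely on the following facts from \cite[Theorems 1 and 2, Sections 3 and 4]{14}. The map $f\mapsto(\{f(\sqrt n)\},\{\hat f(\sqrt n)\})$ is a bijection from the even Schwartz functions onto the hyperplane of rapidly decreasing data that satisfy the Poisson summation formula. The space $\mathcal V$ of even Schwartz functions with finitely supported data is spanned by
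\[
\beta_l(x)=\frac12\int_{-1}^1\gamma_l(z)e^{i\pi x^2z}dz,\qquad l\ge0,
\]
where the integral is over the upper unit semicircle and
\[
\gamma_{2r}=\theta^3J^{-r},\qquad \gamma_{2r-1}=\theta^3(1-2\lambda)J^{-r}.
\]
Here $\theta$ is the Jacobi theta function, $\lambda$ is the modular lambda function, and $J=\lambda(1-\lambda)/16$. Moreover, $\hat\beta_l=(-1)^l\beta_l$.

Each $\gamma_l$ has period $2$, and $\gamma_l(1+it)$ grows at most exponentially as $t\to\infty$. The expansions of $\theta$, $J$, and $1-2\lambda$ at the cusp $1$ (see \cite[Section 2]{2}) give
\[
\gamma_l(1+it)\sim c_l\,t^{-3/2}e^{-\pi(l+3/4)/t},\qquad t\to0^+,\quad c_l\ne0 .
\]
We move the path of integration to the vertical half-lines above $\pm1$ and use the identity $\int_0^\infty t^{-3/2}e^{-\pi a/t-\pi x^2t}dt=a^{-1/2}e^{-2\pi x\sqrt a}$. As $x\to+\infty$, we get
\[
\beta_l(x)=\sin(\pi x^2)\int_0^\infty\gamma_l(1+it)e^{-\pi x^2t}dt=\sin(\pi x^2)\big(c_l'+o(1)\big)e^{-2\pi x\sqrt{l+3/4}}, \tag{28}
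\]
with $c_l'\ne0$.

Since $b^2=k+1/4$, it follows that $\mathcal V\cap E_b$ is spanned by the $\beta_l$ with $l\ge k$, and has codimension $k$ in $\mathcal V$. Hence the range of $T_0$ meets the space of all finitely supported data in a subspace of codimension $k+1$. The range is closed, and the finitely supported data are dense. So the quotient of the space (2) by the range has a dense subspace of dimension $k+1$, and therefore has dimension $k+1$ itself. This completes the proof of Theorem 1. \qed

\section{Two stability results}

We can now prove the analogue of the Kadets theorem.

\begin{theorem}
Let $d<1/4$. There is a $k_0(d)$ such that, if $|\eps_n|,|\delta_n|\le d$ for all $n$ and $b^2=k+1/4$ with an integer $k\ge k_0(d)$, then $(\Lambda,M)$ is a complete interpolating pair with excess $k+1$ for $E_b^{\ev}$. In particular,
\[
\|f\|_b^2\asymp\sum_{n\ge0}\rho_n\Big(\big|f(\sqrt{n+\eps_n})\big|^2+\big|\hat f(\sqrt{n+\delta_n})\big|^2\Big),\qquad f\in E_b^{\ev}.
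\]
On the other hand, for every $b>0$ there are perturbations with $|\eps_n|,|\delta_n|\le1/4$ for which this equivalence fails.
\end{theorem}

\begin{proof}
Condition (11) holds with $\sigma=2d$ and $L=0$, and (i) is clear. By the theorem of Kadets \cite{8}, $\{t_n\}$ is a complete interpolating sequence for the Paley--Wiener space. By \cite[Theorem 1]{12}, the function $\big(|S(u)|/\dist(u,\{t_n\})\big)^2$ is then an $(A_2)$ weight on $\R$. In view of (7), this gives (ii), and Theorem 1 applies.

Now let $b>0$ be arbitrary. Choose $a\in[-1/4,1/4]$ with $b^2+\frac14-2a\in\Z$. Put $\eps_0=\delta_0=0$ and $\eps_n=\delta_n=a$ for $n\ge1$. For large parameters $R$ and $X$, define
\[
h(x)=e^{-\pi x^2/R^2},\qquad F_0(x)=e^{-2\pi bx}h(x-X),\qquad F(x)=F_0(x)+F_0(-x),
\]
and $f(x)=F(x)\sin\pi(x^2-a)$. Then $f\in E_b^{\ev}$, and $f(\lambda_n)=0$ for $n\ge1$. Since $F$ is even,
\[
2i\hat f(\xi)=e^{i\pi(1/4-a-\xi^2)}(WF)(\xi)-e^{-i\pi(1/4-a-\xi^2)}(W^{-1}F)(\xi).
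\]
Moreover,
\[
(W^{\pm1}F_0)(\xi)=e^{\pm i\pi b^2}e^{-2\pi b\xi}h_\pm(\xi-X),\qquad \hat h_\pm(v)=e^{\mp i\pi v^2\pm2\pi bv}\,\hat h(v).
\]
By the choice of $a$, the two phase factors $e^{\pm i\pi(b^2+1/4-a-\xi^2)}$ are equal at $\xi=\mu_n$, $n\ge1$.

Let $X\to\infty$ with $R$ fixed. The functions $h_\pm$ have Gaussian decay, so the contributions of $F_0(-x)$ and of the nodes at the origin to $\|Tf\|$ tend to zero. What remains is a Riemann sum, and
\[
\|Tf\|^2\to\tfrac12\|h_+-h_-\|^2,\qquad \liminf\|f\|_b^2\ge\|h\|^2 .
\]
By Plancherel's theorem, $\|h_+-h_-\|/\|h\|\to0$ as $R\to\infty$. Hence $T$ is not bounded below.
\end{proof}

For $b^2=k+1/4$ we may take $a=1/4$ in this example. Conditions (i) and (ii) then hold, by (7) and (8), and so does (11) with $\sigma=1/2$. Thus the restriction on $\sigma$ in Theorem 1 is sharp.

If only uniqueness is required, then the constant $1/4$ plays no role. In the next theorem $f$ need not be even, and the four half-lines are perturbed independently. Repeated points are allowed, and zeros are counted with multiplicity.

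\begin{theorem}
For every $K>0$ there is a number $b(K)$ with the following property. Let $\Lambda$ and $M$ be sequences of real numbers such that
\[
\big|\#(\Lambda\cap I)-x^2\big|\le K,\qquad \big|\#(M\cap I)-x^2\big|\le K
\]
whenever $x>0$ and $I$ is $[0,x]$ or $[-x,0)$. If $f\in E_{b(K)}$ vanishes on $\Lambda$ and $\hat f$ vanishes on $M$, then $f\equiv0$.
\end{theorem}

\begin{proof}
The functions $f_0,f_1,f_2,f_3$ are $f(x)$, $\hat f(-x)$, $f(-x)$, and $\hat f(x)$. They vanish on sequences $\Lambda_j\subset[0,\infty)$ for which $|\phi_j|\le K+1$. Choose $b\ge b_0(K+1,0,0)$ with $b^2\in\frac12\Z$, and put $b(K)=b+1$. We are then in case (II) of Section 4. There are no poles, so $Q_0=0$, and (18) gives $f\equiv0$.
\end{proof}

The rate $b(K)$ must grow with $K$, at least as fast as a multiple of $\sqrt K$. Indeed, $\beta_{2r}$ is its own Fourier transform and vanishes at $\pm\sqrt n$ for all $n>r$, while (28) shows that it belongs to $E_b$ whenever $b^2<2r+3/4$. We have not determined the best value of $b(K)$.

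\begin{thebibliography}{99}

\bibitem{1} W. O. Amrein and A. M. Berthier, \emph{On support properties of $L^p$-functions and their Fourier transforms}, J. Funct. Anal. \textbf{24} (1977), 258--267.

\bibitem{2} D. Berghaus, A. Bondarenko, D. Radchenko, K. Seip, and Q. Sun, \emph{The basis functions of Fourier interpolation}, arXiv:2512.18677.

\bibitem{3} A. Bondarenko and K. Seip, \emph{Fourier-invariant functions with dense zero sets}, arXiv:2608.13468.

\bibitem{4} L. Escauriaza, C. E. Kenig, G. Ponce, and L. Vega, \emph{The sharp Hardy uncertainty principle for Schr\"odinger evolutions}, Duke Math. J. \textbf{155} (2010), 163--187.

\bibitem{5} F. D. Gakhov, \emph{Boundary Value Problems}, Pergamon Press, 1966.

\bibitem{6} J. B. Garnett, \emph{Bounded Analytic Functions}, Academic Press, 1981.

\bibitem{7} R. Hunt, B. Muckenhoupt, and R. Wheeden, \emph{Weighted norm inequalities for the conjugate function and Hilbert transform}, Trans. Amer. Math. Soc. \textbf{176} (1973), 227--251.

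\bibitem{8} M. I. Kadets, \emph{The exact value of the Paley--Wiener constant}, Dokl. Akad. Nauk SSSR \textbf{155} (1964), 1253--1254.

\bibitem{9} T. Kato, \emph{Perturbation Theory for Linear Operators}, Springer-Verlag, 1966.

\bibitem{10} A. Kulikov, F. Nazarov, and M. Sodin, \emph{Fourier uniqueness and non-uniqueness pairs}, J. Math. Phys. Anal. Geom. \textbf{21} (2025).

\bibitem{11} T. K. Lysen, \emph{Discrete Pauli pairs}, arXiv:2605.23079.

\bibitem{12} Yu. I. Lyubarskii and K. Seip, \emph{Complete interpolating sequences for Paley--Wiener spaces and Muckenhoupt's $(A_p)$ condition}, Rev. Mat. Iberoamericana \textbf{13} (1997), 361--376; arXiv:math/9511212.

\bibitem{13} B. S. Pavlov, \emph{Basicity of an exponential system and Muckenhoupt's condition}, Dokl. Akad. Nauk SSSR \textbf{247} (1979), 37--40.

\bibitem{14} D. Radchenko and M. Viazovska, \emph{Fourier interpolation on the real line}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{129} (2019), 51--81.

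\bibitem{15} J. P. G. Ramos and M. Sousa, \emph{Perturbed interpolation formulae and applications}, Anal. PDE \textbf{16} (2023); arXiv:2005.10337.

\end{thebibliography}

\end{document}
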